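\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathscr E}
\newcommand{\tang}{\mathbf t}
\newcommand{\normal}{\mathbf n}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[A single measurement for differential forms]{The Geometric Calder\'on Problem for Differential Forms with a Single Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin and Wang proved that Karpukhin's Dirichlet-to-Neumann operator on $p$-forms, known on a boundary patch, determines an $n$-manifold that is real-analytic or has harmonic curvature. We obtain the same conclusion from the response to one input if $p\leq n-3$, and to two inputs if $p=n-2$. For analytic metrics these numbers are optimal, by a counterexample built from invariant tori. In general the inputs are chosen at random. One explicit input suffices for $p=0$, for full boundary data, and for all $p$ when one of the manifolds is diffeomorphic to a ball. The same input determines the boundary jet of every smooth metric, modulo the natural gauge.
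\end{abstract}
\maketitle

\section{Introduction and main results}

Let $(M^n,g)$, $n\geq3$, be a compact connected oriented smooth Riemannian manifold with nonempty boundary. Fix $0\leq p\leq n-2$ and put $k=p+1$. We write $\tang$ and $\normal$ for the tangential and normal traces. Given a $p$-form $\varphi$ on $\partial M$, let $\omega$ solve
\begin{equation}\label{bvp}
 \Delta\omega=0,\qquad \delta\omega=0,\qquad \tang\omega=\varphi.
\end{equation}
The \emph{field} $\eta_\varphi:=d\omega$ depends only on $\varphi$. It is closed and coclosed, and $\tang\eta_\varphi=d\varphi$. Karpukhin's version \cite{Kar} of the Belishev--Sharafutdinov operator \cite{BS} is
\[
 \Lambda_g\varphi:=\normal\eta_\varphi .
\]
For $p=0$ this is the usual Dirichlet-to-Neumann map.

Throughout, $\Gamma$ is a fixed $(n-1)$-manifold, identified smoothly with an open subset of the boundary of each manifold considered. We also fix a nonempty open set $\Gamma_0\Subset\Gamma$. We study two classes:
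\begin{itemize}
\item[(A)] $g$ is real-analytic in $M^\circ$, and $g$ and $\partial M$ are real-analytic near $\Gamma$, in compatible analytic structures;
\item[(H)] $g$ has harmonic curvature, that is, $\nabla^aR_{abcd}=0$.
\end{itemize}
Call $(M_1,g_1)$ and $(M_2,g_2)$ \emph{equivalent} if there is a smooth diffeomorphism $F:M_1\to M_2$, equal to the identity on $\Gamma_0$, such that
\[
 F^*g_2=g_1\quad(n\neq2p+2),\qquad
 F^*g_2=e^{2f}g_1,\ \ f|_{\Gamma_0}=0\quad(n=2p+2).
\]
Jin--Wang \cite[Theorems~1.3 and~1.5]{JW} proved that two manifolds of the same class are equivalent if their responses on $\Gamma$ agree for \emph{all} inputs supported in $\Gamma$. For $p=0$, the analytic case goes back to Lee--Uhlmann \cite{LeeU} and Lassas--Uhlmann \cite{LU}, and the Einstein case to Guillarmou--S\'a Barreto \cite{GS}. Krupchyk--Lassas--Uhlmann \cite{KLU} treated analytic metrics with the complete Cauchy data of harmonic forms. The scalar problem has recently been solved for all smooth metrics \cite{OAI,CFKU}. Each of these theorems uses an infinite-dimensional space of inputs.

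We ask how many inputs are needed. Thus we assume only that
\begin{equation}\label{data}
 \Lambda_{g_1}\varphi=\Lambda_{g_2}\varphi\quad\text{on }\Gamma_0
\end{equation}
for one or two forms $\varphi$. Finitely many measurements are known to determine a coefficient in a finite-dimensional space \cite{AS}, or an unknown boundary in a known medium \cite{ABRV}. There are also single-measurement theorems for the wave equation \cite{HLO} and for the fractional Laplacian \cite{GRSU}. Here the equation is local and elliptic, and the metric, the topology and the unobserved boundary are all unknown. We know of no earlier result of this kind, even for $p=0$.

\subsection{Boundary determination from one measurement}
Fix any integer $m\geq3$. In \eqref{input} we define an explicit $p$-form $\varphi_*$ of class $C^m$, supported in $\overline{\Gamma_0}$ and independent of any metric. Let $\E$ be the Fr\'echet space of smooth $p$-forms on $\Gamma$ that vanish to infinite order outside $\Gamma_0$. We call the inputs $\varphi_*+\psi$, $\psi\in\E$, \emph{admissible}.

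\begin{theorem}\label{thmboundary}
Let $g_1,g_2$ be arbitrary smooth metrics. If $(\Lambda_{g_1}-\Lambda_{g_2})\varphi$ is smooth on $\Gamma_0$ for one admissible $\varphi$, then $\Lambda_{g_1}-\Lambda_{g_2}$ is smoothing on $\Gamma_0$. Hence, after a collar diffeomorphism fixing $\Gamma_0$, the metrics agree to infinite order along $\Gamma_0$. When $n=2p+2$, this holds up to a conformal factor equal to one on $\Gamma_0$.
\end{theorem}

The form $\varphi_*$ is a lacunary sum of oscillating probes of the type used by Kohn--Vogelsius \cite{KV}. The idea of storing infinitely many probes in one singular source appears, for waves, in Helin--Lassas--Oksanen \cite{HLO}.

\subsection{Partial-data uniqueness with the least number of measurements}
Our main result is the following.

\begin{theorem}\label{thmgeneric}
Let $1\leq p\leq n-2$. Put $N=1$ if $p\leq n-3$, and $N=2$ if $p=n-2$. For every $(M_1,g_1)$ of class \textup{(A)} or \textup{(H)} there is a set $\mathscr G\subset\E^N$ with the following properties.
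\begin{enumerate}[label=(\roman*)]
\item $\mathscr G$ is residual, and has probability one for every Gaussian measure of full support.
\item Let $(\psi^a)\in\mathscr G$, and let $(M_2,g_2)$ be any manifold of the same class. If \eqref{data} holds for the $N$ inputs $\varphi_*+\psi^a$, then the two manifolds are equivalent.
\end{enumerate}
\end{theorem}

The inputs can therefore be drawn without any knowledge of the manifold. It is essential that $\mathscr G$ is chosen before $M_2$. For a single inequivalent competitor, \cite{JW} already shows that the inputs satisfying \eqref{data} form a proper subspace. But there are uncountably many competitors, and the union of these subspaces can contain an open set. This happens in degree $n-2$, so the value of $N$ cannot be lowered in class (A).

\begin{theorem}\label{thmcounter}
Let $p=n-2$, let $\Gamma$ be an open ball, and let $\varphi$ be any $C^3$ form supported in $\overline{\Gamma_0}$ with $d\varphi\neq0$. There is a manifold $(M_1,g_1)$ of class \textup{(A)}, with connected boundary, that has the following property. For every $\varphi'$ supported in $\overline{\Gamma_0}$ and $C^3$-close to $\varphi$, there is $(M_2,g_2)$ of class \textup{(A)}, not homeomorphic to $M_1$, with $\Lambda_{g_1}\varphi'=\Lambda_{g_2}\varphi'$ on $\Gamma$.
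\end{theorem}

\subsection{Uniqueness with a fixed input}
In several cases no random choice is needed.

\begin{theorem}\label{thmfixed}
Let $0\leq p\leq n-2$, and let $(M_1,g_1)$, $(M_2,g_2)$ both be of class \textup{(A)} or both of class \textup{(H)}. Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $p=0$;
\item $\Gamma_0$ is the whole boundary of both manifolds;
\item $\Gamma_0$ and $\partial M_1$ are connected, $H^1(M_1;\mathbb Z_2)=0$ and $H^{n-p-1}(M_1;\R)=0$.
\end{enumerate}
If \eqref{data} holds for $\varphi=\varphi_*$, then the two manifolds are equivalent.
\end{theorem}

Case (iii) covers a ball $M_1$ and places no topological restriction on $M_2$. By Theorem~\ref{thmcounter}, its cohomological hypothesis cannot be dropped when $p=n-2$. For $1\leq p\leq n-3$, we do not know whether one fixed input works for all manifolds.

\begin{remark}
These theorems do not extend to all smooth metrics. Let $p=0$, let $u$ be the harmonic extension of the input, and let $X\not\equiv0$ be compactly supported in $M^\circ$ with $du(X)=0$. Then $(g^{-1}+X\otimes X)\,dV_g$ is the conductivity of a metric of larger volume with the same solution $u$.
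\end{remark}

One measurement does not provide the projection kernel used in \cite{JW}. Instead we continue the collar isometry along paths, as Lee--Uhlmann did \cite{LeeU}, and let the measured field control the continuation. The singularities of $\varphi_*$ label the points of $\Gamma_0$, which rules out monodromy. The continuation can stop only at a hypersurface on which the field has zero tangential trace. This imposes $N\binom{n-2}{p}$ functional conditions on one unknown function, and $N$ is the least integer for which the system is overdetermined. Finally, the measured energy shows that the continued map is onto.

\subsection*{Plan of the paper}
Section~\ref{secinput} constructs $\varphi_*$, proves Theorem~\ref{thmboundary} and obtains the collar map. Section~\ref{seccontinuation} develops the continuation argument. Theorems~\ref{thmgeneric}, \ref{thmfixed} and~\ref{thmcounter} are proved in Sections~\ref{secgeneric}, \ref{secfixed} and~\ref{seccounter}, respectively.

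\section{A lacunary input and boundary rigidity}\label{secinput}

We use the following standard facts. If $\varphi\in C^3$, then $\eta_\varphi\in C^1(M)$, and $\eta_\varphi$ is smooth away from the singular support of $\varphi$. A closed and coclosed form on a connected manifold is zero if it vanishes on an open set, or if both its traces vanish on an open boundary set \cite{AKS}. Metrics of class (H) are analytic in the interior \cite{DG}. In both classes, the fields are therefore analytic in the interior.

\subsection{Construction of the input}
Cover $\overline{\Gamma_0}$ by finitely many coordinate balls, each compactly contained in a larger chart of $\Gamma$. In each ball choose a countable dense set of triples $(y,\xi,\vartheta)$, where $y\in\Gamma_0$, $\xi$ is a unit covector and $\vartheta$ is a unit $p$-covector. Let $(y_j,\xi_j,\vartheta_j)$ list every chosen triple infinitely often. Take $\lambda_1$ large, $\lambda_{j+1}=\lambda_j^2$, and a real $b\in C_c^\infty(\R^{n-1})$ with $\|b\|_{L^2}=1$. In the corresponding chart put
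\[
 e_j(y):=\lambda_j^{(n-1)/4}\,b\bigl(\lambda_j^{1/2}(y-y_j)\bigr)e^{i\lambda_j\xi_j\cdot y}.
\]
Then $\|e_j\|_{H^s}\leq C_s\lambda_j^s$ for every $s\in\R$. Let $\chi$ be smooth, positive on $\Gamma_0$, and vanishing to infinite order elsewhere. Define
\begin{equation}\label{input}
 \varphi_*:=\chi\Bigl(c_*+\sum_{j\geq1}\lambda_j^{-m-n}(\operatorname{Re}e_j)\,\vartheta_j\Bigr).
\end{equation}
The series converges in $C^m$. We take $c_*=0$ if $p\geq1$. If $p=0$, we take a constant $c_*$ so large that $\varphi_*\geq0$.

\begin{lemma}\label{leminput}
Let $\varphi$ be admissible, and let $V\subset\Gamma_0$ be nonempty and open.
\begin{enumerate}[label=(\roman*)]
\item Let $P$ be a classical pseudodifferential operator of order one acting on $p$-forms. If $P\varphi$ is smooth on $V$, then $P$ is smoothing on $V$. In particular, $d\varphi$ is not smooth on $V$.
\item Let $\Phi$ be a local diffeomorphism of $V$ into a boundary containing $\Gamma$. If $\Phi^*d\varphi=d\varphi$ on $V$, then $\Phi$ is the identity.
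\end{enumerate}
\end{lemma}

\begin{proof}
Fix a chosen triple $(y,\xi,\vartheta)$ with $y\in V$, and let $j\to\infty$ through its repetitions. Let $\vartheta'$ be a constant form. Suppose that $P$ is continuous from $H^{s+1}_{\rm comp}(\Gamma)$ to $H^s_{\rm loc}(V)$ for all $s$. Then
\[
 \bigl|\langle P(\chi\operatorname{Re}e_i\,\vartheta_i),e_j\vartheta'\rangle\bigr|\leq C_s\lambda_i^{s+1}\lambda_j^{-s}.
\]
Use large positive $s$ for $i<j$ and large negative $s$ for $i>j$. The smooth part of $\varphi$ contributes $O(\lambda_j^{-\infty})$, and hence
\begin{equation}\label{packet}
 \lambda_j^{m+n}\langle P\varphi,e_j\vartheta'\rangle
 =\langle P(\chi\operatorname{Re}e_j\,\vartheta),e_j\vartheta'\rangle+O(\lambda_j^{-\infty}).
\end{equation}
If $P$ is classical of order $a$ on $V$, the right-hand side equals
\begin{equation}\label{symbol}
 \tfrac12\lambda_j^a\bigl(\chi(y)\langle\sigma_a(P)(y,\xi)\vartheta,\vartheta'\rangle+o(1)\bigr).
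\end{equation}
Indeed, $e_j$ is concentrated at $(y,\lambda_j\xi)$, and $\bar e_j$ at $(y,-\lambda_j\xi)$.

If $P\varphi$ is smooth on $V$, the left-hand side of \eqref{packet} is $O(\lambda_j^{-\infty})$. By density of the triples, $\sigma_a(P)=0$ over $V$. Descending induction on $a$ proves (i). The operator $d$ is not smoothing because $p\leq n-2$.

For (ii), suppose that $\Phi$ is not the identity. Choose the triple with $\Phi(y)\neq y$ and $\vartheta':=\xi\wedge\vartheta\neq0$. For $P=\Phi^*d$, the two forms on the right of \eqref{packet} have disjoint supports when $j$ is large. For $P=d$, the expression \eqref{symbol} has size $\lambda_j$. Thus $\Phi^*d\varphi\neq d\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmboundary}]
The operators $\Lambda_{g_j}$ are classical of order one \cite[Section~2]{JW}, so Lemma~\ref{leminput}(i) gives the first assertion. The passage from a smoothing difference to equality of jets is \cite[Theorem~1.1]{JW}.
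\end{proof}

\subsection{Transport equations and the collar map}
Let $F$ be a local conformal map, and write $F^*g_2=e^{2f}g_1=w^{-4}g_1$. The transformation laws for the connection and the Schouten tensor give
\begin{equation}\label{transport}
\begin{aligned}
 (\nabla dF)(X,Y)&=dF\bigl(df(X)Y+df(Y)X-g_1(X,Y)\nabla f\bigr),\\
 \nabla dw&=\frac{|dw|^2g_1-dw\otimes dw}{w}+\frac w2\bigl(F^*\Sch_{g_2}-\Sch_{g_1}\bigr).
\end{aligned}
\end{equation}
Along a path, this is an ordinary differential equation for the \emph{state} $(F,dF,w,dw)$. Its coefficients are smooth up to both boundaries and analytic in the interiors. When $n\neq2p+2$ we consider only isometries, so we set $w=1$ and keep the first equation.

Solving along segments in analytic charts shows that $F$ is analytic. It also shows that $F$ continues analytically along a path for as long as the solution exists with both points in the interiors.

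\begin{proposition}\label{propcollar}
Let $M_1,M_2$ belong to the same class, and let \eqref{data} hold for admissible inputs $\varphi^1,\dots,\varphi^N$, with fields $\eta_j^a$ on $M_j$. There is a diffeomorphism $F_0$ between collars of $\Gamma_0$ which fixes $\Gamma_0$, and is isometric if $n\neq2p+2$ and conformal if $n=2p+2$. Moreover,
\begin{equation}\label{energy}
 F_0^*\eta_2^a=\eta_1^a,\qquad \int_{M_1}|\eta_1^a|^2\,dV_{g_1}=\int_{M_2}|\eta_2^a|^2\,dV_{g_2}.
\end{equation}
\end{proposition}

\begin{proof}
By Theorem~\ref{thmboundary}, the full symbols and the boundary metrics agree on $\Gamma_0$. We apply the collar results of Jin--Wang. Their Propositions~4.2 and~6.9 are stated for equal partial operators, but the proofs use this hypothesis only through the equality of the full symbols.

In class (A), $F_0$ is given by \cite[Proposition~4.2]{JW}. In class (H) with $n\neq2p+2$, it is given by \cite[Proposition~5.2]{JW}: two metrics of harmonic curvature with equal boundary jets agree in normal coordinates.

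In the remaining case, apply \cite[Proposition~6.9]{JW} to all small balls in $\Gamma_0$. This realizes the jets of Theorem~\ref{thmboundary} by a conformal map near each point of a dense open subset of $\Gamma_0$. Define $F_0$ by solving \eqref{transport} along normal geodesics, with the initial states given by those jets. This smooth collar map is conformal over the dense subset, and hence everywhere.

Both traces of the closed and coclosed form $F_0^*\eta_2^a-\eta_1^a$ vanish on $\Gamma_0$, so it is zero. By Green's formula, the two integrals equal $\int_{\Gamma_0}\langle\Lambda_{g_j}\varphi^a,\varphi^a\rangle\,dS$, so they agree.
\end{proof}

\section{Continuation of matched germs}\label{seccontinuation}

We keep the hypotheses of Proposition~\ref{propcollar} and abbreviate $\eta_j=\eta_j^1$. A \emph{matched germ} at $x\in M_1^\circ$ is a germ $F$ of a local isometry into $M_2^\circ$, or of a local conformal map if $n=2p+2$, such that $F^*\eta_2^a=\eta_1^a$ for all $a$. If $p=0$, we also require $F$ to identify the harmonic extensions themselves. The germs of $F_0$ are matched, and analytic continuation preserves this property. Everything below also applies with $M_2=M_1$ and $F_0$ the identity.

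\subsection{Bounds in the critical dimension}
Put $\mu=|dw|$. Call a family of germs \emph{bounded} if $w$, $w^{-1}$ and $\mu$ are bounded on it. Degenerating conformal maps collapse large sets to points, a mechanism familiar from Ferrand's work \cite{Fer}. In our setting the identity
\begin{equation}\label{norms}
 |\eta_1|=w^{-2k}\,|\eta_2|\circ F
\end{equation}
prevents such a collapse.

\begin{lemma}\label{lembounds}
\begin{enumerate}[label=(\roman*)]
\item The matched germs based in a compact set $K\subset M_1^\circ$ form a bounded family.
\item A matched germ continued along a normal geodesic towards $\partial M_1$ remains bounded up to the boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $n=2p+2$, since otherwise $w=1$.

\step{Step 1. Comparison with a M\"obius map.}
Along a unit-speed geodesic, \eqref{transport} gives
\begin{equation}\label{ode}
 |w'|\leq\mu,\qquad |\mu'|\leq C(w+w^{-3}),\qquad (w^2)''=2\mu^2+O(w^2+w^{-2}).
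\end{equation}
Fix a small $\theta_0>0$, and suppose that the initial direction makes an angle at least $\theta_0$ with $-\nabla w$. This is no restriction if $\nabla w=0$. Put
\[
 B(t)=w(0)+\mu(0)t,\qquad \ell(t)=\int_0^tB^{-2}=\frac{t}{w(0)B(t)}.
\]
If $w$ is comparable to $B$ on $[0,t]$, then $|\mu-\mu(0)|\leq C(t^2+\ell(t)^2)B(t)/t$ on that interval. Hence
\[
 w(t)^2=w(0)^2+2w(0)w'(0)t+\mu(0)^2t^2+O\bigl((t^2+\ell(t)^2)B(t)^2\bigr).
\]
The quadratic polynomial lies between $\frac12(1-\cos\theta_0)B^2$ and $B^2$. By a continuity argument, there is $\delta>0$ such that $w\asymp B$ as long as $t,\ell(t)\leq\delta$. The image of the geodesic then has length $O(\ell(t))$.

\step{Step 2. Continuation of the inverse.}
Let $F$ be a matched germ at $x$, and let $r(x)$ be the distance to $\partial M_1$. For $F^{-1}$, the pair $(w,\mu)$ is replaced by $(w^{-1},\mu)$. At $F(x)$ there is a cone of directions, of uniform aperture, that satisfy the angle condition and whose geodesics stay in $M_2^\circ$ for a uniform time.

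Fix a small $t>0$. For $F^{-1}$ we have $\ell(t)\leq\min(tw^2,w/\mu)$. Suppose that this minimum is at most $c_1r(x)$, where $c_1$ is a small fixed constant. Then $F^{-1}$ continues along the cone up to length $t$, with image in $M_1^\circ$. By \eqref{norms},
\[
 |\eta_2|\leq C(w^{-1}+\mu t)^{-2k}
\]
on a ball of radius $ct$ in the outer half of the cone. Since $\eta_2$ is continuous and vanishes on no ball, its supremum on such balls has a positive lower bound depending on $t$. Therefore
\begin{equation}\label{cone}
 \min(tw^2,w/\mu)\leq c_1r(x)\quad\Longrightarrow\quad w^{-1}+\mu t\leq C(t).
\end{equation}

\step{Step 3. Interior points.}
For $x\in K$, \eqref{cone} with a fixed $t$ gives $w\geq c$ and $\mu\leq Cw$. By \eqref{ode}, we then have $w\asymp w(x)$ and $|df|\leq C$ along geodesics from $x$ of a small fixed length. By \eqref{transport}, the unit tangents of their images turn by a small angle.

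Hence $F$ continues along a cone of uniform size. If $F(x)$ is near $\partial M_2$, choose the cone whose image points inward. On this cone $|\eta_1|\leq Cw(x)^{-2k}$, which bounds $w(x)$ from above as in Step~2. This proves (i).

\step{Step 4. Approach to the boundary.}
If $w^2\leq Ar(x)$ with $A$ large, then \eqref{cone} with $t=c_1/A$ gives $w\geq c_A>0$. Thus $w^2/r\to\infty$ as $r\to0$. Along a normal geodesic, $w^{-3}=o(r^{-3/2})$. Integrating the first two inequalities of \eqref{ode} shows that $w$ is bounded and that $\mu=o(r^{-1/2})$. Hence
\[
 w(r)=w(0^+)+o(r^{1/2}).
\]
Since $w^2/r\to\infty$, we must have $w(0^+)>0$. Now \eqref{ode} bounds $\mu$, proving (ii).
\end{proof}

\subsection{Walls and boundary behavior}
Let $H\subset M_2$ be a closed coordinate half-ball whose flat face lies in $\partial M_2$. Suppose that $G:H\to M_1^\circ$ is a smooth embedding and that $G^{-1}$ is matched on $G(H^\circ)$. We call the image of the open flat face a \emph{wall}.

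Since $\eta_2=G^*\eta_1$ is smooth on $H$, Lemma~\ref{leminput}(i) shows that the face misses $\Gamma_0$. The inputs vanish on it, so
\begin{equation}\label{nodal}
 \text{the pullback of each $\eta_1^a$ to a wall is zero.}
\end{equation}

\begin{lemma}\label{lemwalls}
Let $F_i$ be matched germs at $x_i\to x\in M_1^\circ$, with $F_i(x_i)\to y$.
\begin{enumerate}[label=(\roman*)]
\item If $y\in M_2^\circ$, then $F_i$ extends to a fixed ball about $x$ for large $i$.
\item If $y\in\partial M_2$, then for large $i$ the germ $F_i^{-1}$ extends to a smooth embedding of a fixed closed half-ball about $y$ into $M_1^\circ$. These embeddings are bounded in every $C^q$ norm.
\end{enumerate}
In particular, continuation along a smooth path in $M_1^\circ$ can stop only when the path reaches a wall from one side.
\end{lemma}

\begin{proof}
By Lemma~\ref{lembounds}(i), the states of $F_i$ and $F_i^{-1}$ lie in a compact set. Solve \eqref{transport} along coordinate segments issuing from $x_i$ in case (i), and from $F_i(x_i)$ in case (ii). The half-ball is convex, and the images stay near $x$ if it is small. Smooth dependence on the endpoint gives the extensions and their bounds. Their differentials are uniformly invertible, so they are embeddings on a small fixed half-ball.

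Along a path, Lemma~\ref{lembounds}(i) bounds the speed of the image, which therefore converges. The last assertion follows by applying (i) or (ii) at the endpoint.
\end{proof}

\begin{lemma}\label{lemboundary}
Let $F$ be matched on the interior of a half-ball centered at $z\in\partial M_1$. Then $F$ extends smoothly, as an immersion, to a neighborhood of $z$ in $M_1$. If $z\in\Gamma_0$, then $F=F_0$ near $z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lembounds}(ii), the states are bounded along the normal geodesic at $z$. Extend $(M_2,g_2)$ smoothly across its boundary. Solving \eqref{transport} along segments from a point of that geodesic close to $z$ gives the smooth extension.

Let $z\in\Gamma_0$. If a nearby boundary point were mapped into $M_2^\circ$, then $\eta_1=F^*\eta_2$ would be smooth there, contrary to Lemma~\ref{leminput}(i). So $F$ restricts to a local diffeomorphism of the boundaries, and $F^*d\varphi^1=d\varphi^1$. By Lemma~\ref{leminput}(ii), this restriction is the identity.

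The boundary metrics agree, so $w=1$ there and $dF$ identifies the inward unit normals. The normal derivative of $w$ is determined by the two mean curvatures. Thus $F$ and $F_0$ have the same state at $z$, and they coincide near $z$.
\end{proof}

\subsection{Global continuation and the unobserved boundary}
Consider the following property:
\begin{equation}\label{U}
\begin{gathered}
 \text{every point of $M_1^\circ$ carries exactly one matched germ,}\\
 \text{both for the target $M_2$ and for the target $M_1$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lemU}
If there are no walls for either target, then \eqref{U} holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemwalls}, every matched germ continues along every path. Continuation of $F_0$ gives existence. Continue two germs at the same point, along the same path, to the interior of a half-ball centered in $\Gamma_0$. Both become $F_0$ by Lemma~\ref{lemboundary}, so they were equal.
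\end{proof}

\begin{proposition}\label{propglobal}
Assume \eqref{U}. Then $F_0$ extends to a smooth surjective immersion $F:M_1\to M_2$, which is matched and injective in the interior. The set
\[
 Y':=\{z\in\partial M_1:F(z)\in M_2^\circ\}
\]
is a union of boundary components disjoint from $\overline{\Gamma_0}$.
\begin{enumerate}[label=(\roman*)]
\item If $Y'=\varnothing$, the manifolds are equivalent.
\item Otherwise, $Y'$ has an involution $\sigma$ without fixed points, isometric if $n\neq2p+2$ and conformal if $n=2p+2$, such that
\begin{equation}\label{gluing}
 \sigma^*\tang(*\eta_1)=\tang(*\eta_1)\quad\text{on }Y'.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The unique germs define a map $F$ on $M_1^\circ$. If $F(x)=F(x')$, then composing $F$ with its local inverse at $x'$ gives a matched germ of $M_1$ into itself taking $x$ to $x'$. By \eqref{U}, this germ is the identity. Thus $F$ is injective. By Lemma~\ref{lemboundary}, it extends to an immersion of $M_1$.

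The $L^2$ norm of a $k$-form is conformally invariant when $n=2k$. In all dimensions, \eqref{energy} therefore gives
\[
 \int_{F(M_1)}|\eta_2|^2=\int_{M_1}|\eta_1|^2=\int_{M_2}|\eta_2|^2.
\]
So $\eta_2$ vanishes on the open set $M_2\setminus F(M_1)$, which must be empty.

Fix $y\in M_2$. Small neighborhoods of its finitely many preimages are mapped to smooth balls or half-balls. These have disjoint interiors and cover a neighborhood of $y$. Comparing their tangent cones leaves three possibilities:
\begin{itemize}
\item $y$ is interior and has one preimage, which is interior;
\item $y$ is interior and has two preimages, both on the boundary, and the two half-balls share their face near $y$;
\item $y$ is a boundary point and has one preimage, which is on the boundary.
\end{itemize}
In the last case all nearby points also have one preimage. Hence the open set $Y'$ is closed in $\partial M_1$. It misses $\Gamma_0$, where $F=F_0$.

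If $Y'$ is empty, $F$ is a diffeomorphism, which proves (i). Otherwise, let $\sigma$ exchange the two preimages in the second case. Since $F\circ\sigma=F$ and $*\eta_1=\pm F^*(*\eta_2)$ with a constant sign, (ii) follows.
\end{proof}

\section{Partial-data uniqueness for generic inputs}\label{secgeneric}

Conditions \eqref{nodal} and \eqref{gluing} involve only $M_1$. We show that both fail for almost every choice of inputs.

\subsection{Independence of traces}

\begin{lemma}\label{lemindependence}
\begin{enumerate}[label=(\roman*)]
\item Let $\Sigma$ be an analytic hypersurface through $x\in M_1^\circ$, and let $J\geq0$. Every $J$-jet at $x$ of a closed $k$-form on $\Sigma$ is the jet of the pullback of some $\eta_\psi$ with $\psi\in\E$.
\item At finitely many distinct points $z_i\in\partial M_1\setminus\overline{\Gamma_0}$, the values of $\Lambda_{g_1}\psi$, $\psi\in\E$, can be prescribed arbitrarily.
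\end{enumerate}
\end{lemma}

\begin{proof}
(i) Represent the jet by a closed analytic form $\alpha_0$ on $\Sigma$. In normal coordinates about $\Sigma$, write $\eta=\alpha+dr\wedge\beta$ and $*\eta=\alpha'+dr\wedge\beta'$. The forms $\beta,\beta'$ are determined algebraically by $\alpha',\alpha$. The equations $d\eta=\delta\eta=0$ read
\[
 \partial_r\alpha=d_\Sigma\beta,\qquad \partial_r\alpha'=d_\Sigma\beta',\qquad d_\Sigma\alpha=d_\Sigma\alpha'=0.
\]
Solve the first two by the Cauchy--Kovalevskaya theorem, with data $(\alpha_0,0)$. They preserve the constraints, so the jet is realized by a local closed and coclosed form $\eta$.

By finite-dimensional duality, it remains to show that a distributional $k$-form $v$, supported at $x$ and annihilating every $\eta_\psi$, also annihilates $\eta$. Let $\mathsf P=d\delta G_{\rm rel}$ be the orthogonal projection onto the differentials of $p$-forms with zero tangential trace, where $G_{\rm rel}$ is the relative Green operator. Away from $x$, the form $\mathsf Pv$ is smooth, closed and coclosed, and $\tang\mathsf Pv=0$. Green's formula gives
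\[
 \langle\eta_\psi,v\rangle=-\int_{\partial M_1}\langle\psi,\normal\mathsf Pv\rangle\,dS,
\]
as in the proof of \cite[Lemma~4.7]{JW}. Hence $\normal\mathsf Pv=0$ on $\Gamma_0$, and $\mathsf Pv$ is supported at $x$ by unique continuation.

Near $x$ write $\eta=d\gamma=\delta\gamma'$, and take a cutoff $\theta$ equal to one near $x$. The form $\zeta=d(\theta\gamma)-\delta(\theta\gamma')$ vanishes near $x$, and $\mathsf P\zeta=d(\theta\gamma)$. Therefore
\[
 \langle v,\eta\rangle=\langle v,\mathsf P\zeta\rangle=\langle\mathsf Pv,\zeta\rangle=0.
\]

(ii) Suppose that $v=\sum\beta_i\delta_{z_i}$ annihilates every $\Lambda_{g_1}\psi$. Since $\Lambda_{g_1}$ is symmetric, both traces of $\eta_v$ vanish on $\Gamma_0$. Thus $\eta_v=0$, and its tangential trace $dv$ is zero. This means that $\xi\wedge\beta_i=0$ for every boundary covector $\xi$. As $p\leq n-2$, all $\beta_i$ vanish.
\end{proof}

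\subsection{Proof of Theorem~\ref{thmgeneric}}
Call a subset of $\E^N$ \emph{negligible} if it is meager and is null for every Gaussian measure of full support. We use the following form of parametric transversality.

\begin{lemma}\label{lemtransversality}
Let $\mathcal B$ be a second countable manifold, and let $q>\dim\mathcal B$. Let $L_b:\E^N\to\R^q$ be surjective affine maps, with $L_b\psi$ continuous in $(b,\psi)$ and smooth in $b$. Then $\bigcup_{b\in\mathcal B}L_b^{-1}(0)$ is negligible.
\end{lemma}

\begin{proof}
Fix a dense subspace $\mathscr D\subset\E^N$. Cover $\mathcal B$ by countably many compact coordinate balls $\mathcal B_i$ such that the linear part of $L_b$, $b\in\mathcal B_i$, is invertible on a $q$-dimensional subspace $E_i\subset\mathscr D$.

The set $\bigcup_{b\in\mathcal B_i}L_b^{-1}(0)$ is closed. It meets each translate of $E_i$ in a smooth image of $\mathcal B_i$, which has Lebesgue measure zero. So it has empty interior. Given a Gaussian measure of full support, take $\mathscr D$ to be its Cameron--Martin space. The set is then null by quasi-invariance and Fubini's theorem.
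\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgeneric}]
\emph{Step 1. Exclusion of walls.}
Cover $M_1^\circ$ by countably many analytic charts. After permuting the coordinates, any hypersurface is locally a graph in one of them. In each chart, the $(J+1)$-jets of graphs, together with their base points, form a manifold $\mathcal B$ with
\[
 \dim\mathcal B=n-1+\binom{n+J}{n-1}.
\]
For $b\in\mathcal B$, let $L_b(\psi^1,\dots,\psi^N)$ consist of the $J$-jets of the pullbacks of the fields $\eta_{\varphi_*+\psi^a}$ to the polynomial graph with jet $b$. By Lemma~\ref{lemindependence}(i), $L_b$ maps onto the $N$-tuples of closed polynomial $k$-forms on $\R^{n-1}$ with coefficients of degree at most $J$.

In such a closed form, the $\binom{n-2}{p}$ components containing $dy^1$ can be prescribed freely, by integrating in $y^1$ and applying $d$. The target therefore has dimension at least
\[
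 N\binom{n-2}{p}\binom{n-1+J}{n-1}.
\]
Our choice of $N$ gives $N\binom{n-2}{p}\geq2$, so this exceeds $\dim\mathcal B$ for large $J$. By Lemma~\ref{lemtransversality}, outside a negligible set there is no smooth hypersurface in $M_1^\circ$ on which all $N$ fields pull back to zero.

\step{Step 2. Exclusion of gluings.}
Fix a nonempty union $Y'$ of boundary components disjoint from $\overline{\Gamma_0}$. Let $\mathcal I$ be its isometry group if $n\neq2p+2$, and its conformal group if $n=2p+2$. In the latter case $\dim Y'\geq3$. Thus $\mathcal I$ is a second countable Lie group in both cases.

Fix $q>\dim\mathcal I$ and points $z_1,\dots,z_q$ from a countable dense subset of $Y'$. Let $\mathcal B\subset\mathcal I$ be the open set of $\sigma$ for which the $2q$ points $z_i,\sigma(z_i)$ are distinct. Evaluate the difference of the two sides of \eqref{gluing} at the $z_i$. Since $\tang(*\eta)$ is, up to sign, the boundary Hodge dual of $\normal\eta$, Lemma~\ref{lemindependence}(ii) shows that this is a surjective affine function of $\psi^1$.

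Lemma~\ref{lemtransversality} applies. Every $\sigma$ without fixed points belongs to one of these countably many sets $\mathcal B$. So, outside a negligible set, \eqref{gluing} fails for all $Y'$ and all such $\sigma$.

\step{Step 3. Conclusion.}
Let $\mathscr G$ be the complement of the two negligible sets. Its definition does not involve $M_2$. For inputs from $\mathscr G$ and any $M_2$ satisfying \eqref{data}, Step~1 and \eqref{nodal} exclude walls for both targets. Lemma~\ref{lemU} gives \eqref{U}, and Step~2 excludes case (ii) of Proposition~\ref{propglobal}. The manifolds are therefore equivalent.
\end{proof}

\section{Partial-data uniqueness for a fixed input}\label{secfixed}

In this section $N=1$ and $\varphi=\varphi_*$. For a smooth $(n-k-1)$-form $\gamma$, define a vector field $X_\gamma$ on $M_1$ by
\[
 \iota_{X_\gamma}dV_{g_1}=\eta_1\wedge\gamma.
\]
By \eqref{nodal}, $X_\gamma$ is tangent to every wall, so its trajectories cannot reach a wall from one side. Lemma~\ref{lemwalls} shows that \emph{every matched germ continues along every interior trajectory of $X_\gamma$}.

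Call a subset of $M_1^\circ$ \emph{invariant} if it is preserved by the flows of all $X_\gamma$ with $\gamma$ compactly supported in $M_1^\circ$.

\begin{lemma}\label{lemflux}
Assume $H^{n-k}(M_1;\R)=0$. Let $Z$ be an invariant Borel set such that $d\varphi=0$ on $\overline Z\cap\partial M_1$. Then $Z$ has measure zero.
\end{lemma}

\begin{proof}
The flow of $X_\gamma$ does not change $Z$. Differentiating its volume gives
\[
 \int_Z\eta_1\wedge d\gamma=\pm\int_Z\operatorname{div}X_\gamma\,dV_{g_1}=0.
\]
By Hodge theory, $*\eta_1=d\beta$ with $\beta$ bounded on $M_1$ and smooth in the interior. Take $\gamma=\theta(r/\varepsilon)\beta$, where $r$ is the distance to the boundary, $\theta=0$ near $0$, and $\theta=1$ on $[1,\infty)$. Then
\[
 \Bigl|\int_Z\theta(r/\varepsilon)|\eta_1|^2\,dV_{g_1}\Bigr|\leq C\sup_{Z\cap\{r<\varepsilon\}}|dr\wedge\eta_1|.
\]
On the boundary $|dr\wedge\eta_1|=|d\varphi|$, so the right-hand side tends to zero. The analytic form $\eta_1$ is nonzero almost everywhere, and the lemma follows.
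\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmfixed}]
By Proposition~\ref{propglobal}, it suffices to prove \eqref{U} and $Y'=\varnothing$.

In case (i), the harmonic extensions $u_j$ of $\varphi_*\geq0$ are positive in the interiors. But $u_1$ would vanish on a wall, and $u_2$ would vanish on $F(Y')$. In case (ii), both $Y'$ and the face defining a wall would have to miss $\Gamma_0$. In either case there are no walls and $Y'=\varnothing$, so Lemma~\ref{lemU} completes the proof.

In case (iii), $Y'$ is empty because $\partial M_1$ is connected. We prove \eqref{U} for either target. Let $W$ and $W'$ be the open sets of points carrying at least one and at least two matched germs, respectively. These sets and their components are invariant.

\step{Step 1. Uniqueness of germs.}
Let $z\in\partial M_1$ satisfy $d\varphi(z)\neq0$, so that $z\in\Gamma_0$. Some $X_\gamma$ is transverse to the boundary at $z$. Consider a matched germ at an interior point of a small flow box at $z$. It is defined on a small transverse disc, and continues along the trajectories from that disc towards the boundary. It is then defined on the interior of a half-ball centered in $\Gamma_0$, and equals $F_0$ by Lemma~\ref{lemboundary}.

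Thus every interior point near $z$ carries exactly one germ. By Lemma~\ref{lemflux}, $W'$ is empty and $W$ has full measure. The same lemma shows that every component of $W$ meets the collar of $\Gamma_0$. This collar can be taken connected, so $W$ is connected. Let $F:W\to M_2^\circ$ be the map defined by the germs.

\step{Step 2. The complement of $W$ is a hypersurface.}
Let $x\in S:=M_1^\circ\setminus W$, and let $x_i\in W$ tend to $x$. By Lemma~\ref{lemwalls}, along a subsequence $F(x_i)\to y\in\partial M_2$, and the extended inverses $G_i$ converge on a half-ball $H$ about $y$. Their limit $G$ is an embedding with matched inverse, and $G(y)=x$.

For large $i$, the sets $G_i(H^\circ)$ and $G(H^\circ)$ overlap. Since $W'$ is empty, analyticity gives $G_i=G$, and hence $x_i\in G(H^\circ)$. For the same reason, any two half-ball images of this kind at $x$ either coincide near $x$ or have disjoint interiors near $x$. Comparing tangent half-spaces shows that there are at most two of them.

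Every sequence in $W$ tending to $x$ has a subsequence in one of these images. So their interiors make up $W$ near $x$. Since $W$ is dense, there are exactly two, and they share a wall. This wall coincides with $S$ near $x$.

\step{Step 3. Separation.}
Thus $S$ is a properly embedded hypersurface of $M_1^\circ$ with connected complement. If it were nonempty, some loop would cross it transversely exactly once. Intersection with $S$ would then define a nonzero class in $H^1(M_1;\mathbb Z_2)$. Therefore $S=\varnothing$, and \eqref{U} holds.
\end{proof}

\section{Invariant tori and nonuniqueness in degree \texorpdfstring{$n-2$}{n-2}}\label{seccounter}

When $p=n-2$, the field has the form $\iota_XdV$ with $X$ divergence-free, and \eqref{nodal} says that the wall is invariant under $X$. Such hypersurfaces can persist under perturbation. We use the following theorem of KAM theory, due to Moser \cite{Mos} for $d=1$, Cheng--Sun \cite{CS} for $d=2$, and Xia \cite{Xia} in general.

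\begin{proposition}\label{propKAM}
Let $I$ be a compact interval, and let $\Omega:I\to\R^d$ be analytic with $\det(\Omega',\dots,\Omega^{(d)})\neq0$. Let $\Phi:\T^d\times I\to\T^d\times\R$ be analytic and volume preserving, and suppose that every torus close to a horizontal one meets its image. If $\Phi$ is sufficiently close to $(x,\zeta)\mapsto(x+\Omega(\zeta),\zeta)$ on a fixed complex neighborhood, then it has a smooth invariant graph over $\T^d$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmcounter}]
\emph{Step 1. A long torus with a hole.}
Let $A(z)$ be a positive symmetric $(n-1)\times(n-1)$ matrix, analytic and $1$-periodic in $z$, whose entries on and above the diagonal are linearly independent functions. For every vector $c\neq0$, the components of $A(z)c$ are then linearly independent functions. On $\T^{n-1}\times\R$ put
\[
 g=dz^2+\sum_{i,j}(A(z)^{-1})_{ij}\,dx^i\,dx^j.
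\]
The forms $dx^i$ are coclosed. Let $B$ be a small open coordinate ball centered on $\{z=0\}$. For a large integer $L$, set
\[
 M_L:=\bigl(\T^{n-1}\times\R/2L\mathbb Z\bigr)\setminus B.
\]

We shall use the usual decay estimate on a cylinder. If a harmonic function has zero flux through the horizontal tori, then its gradient decays exponentially away from the ends, relative to its energy. This follows from Green's formula and the Poincar\'e inequality on the slices.

On $(\T^{n-1}\times\R)\setminus B$, solve the Neumann problem for a harmonic function $v$ of finite energy such that $\theta:=dx^1+dv$ has zero normal trace on $\partial B$. This is possible because $dx^1$ has zero flux through $\partial B$. Finite energy forces zero flux at both ends, so $dv$ decays exponentially.

On $\partial B$ write $\tang\theta=dh$. The function $h$ is not constant, by unique continuation. Use $h$ as the first coordinate in a small chart of $\partial B$, and embed $\Gamma$ in that chart. Since $d\varphi\neq0$, a small compactly supported change of the first component of the embedding ensures that
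\[
 a:=\int_{\partial B}\varphi\wedge\theta=\pm\int_{\partial B}h\,d\varphi\neq0.
\]

\step{Step 2. The field far from the hole.}
Let $\eta=d\omega$ be the field of $\varphi$ on $M_L$, and put $\xi=*\eta$. Since $\omega$ minimizes the energy among extensions of $\varphi$, the norm $\|\xi\|_{L^2}$ is bounded independently of $L$. On $\{|z|<L\}$ write $\xi=c_L\cdot dx+du$. The period vector $c_L$ is bounded, and $\|du\|_{L^2}^2=O(L)$.

Change $\theta$ by an exponentially small exact form so that it equals $dx^1$ near $|z|=L$. It then defines a closed form on $M_L$. Stokes' theorem gives
\[
 |a|\leq\Bigl|\int_{|z|<L}\langle c_L\cdot dx,\theta\rangle\Bigr|+\Bigl|\int_{|z|<L}\langle du,\theta\rangle\Bigr|+o(1)\leq CL|c_L|+o(1).
\]
Here the second integral reduces to the boundary integrals of $u\,\partial_zv$ on $z=\pm L$. These tend to zero because $\partial_zv$ has mean zero and is exponentially small. Thus $|c_L|\geq c/L$ for large $L$.

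As $\eta$ is exact, $\xi$ has zero flux through the horizontal tori. By the decay estimate, $\xi-c_L\cdot dx$ is exponentially small near $\T^{n-1}\times[L,L+1]$. By analytic elliptic estimates, this remains true on a fixed complex neighborhood. Pass to a subsequence along which $c_L/|c_L|\to c_\infty$. After translation in $z$, we obtain
\[
 |c_L|^{-1}\xi^\sharp\longrightarrow\sum_i(A(z)c_\infty)_i\,\partial_{x^i}
\]
on a complex neighborhood of $\T^{n-1}\times[0,1]$.

\step{Step 3. An invariant torus.}
Restrict to an interval on which $(Ac_\infty)_{n-1}\neq0$. The return map of $\xi^\sharp$ to the section $\{x^{n-1}=0\}$ converges to
\[
 (x',z)\longmapsto(x'+\Omega(z),z),\qquad \Omega_i=\frac{(Ac_\infty)_i}{(Ac_\infty)_{n-1}},\quad 1\leq i\leq n-2.
\]
The return map preserves the restriction of $|c_L|^{-1}\eta$ to the section. This form converges to a nonvanishing volume form whose density depends only on $z$. Replacing $z$ by the integral $\zeta$ of its density makes the return map volume preserving.

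If a torus close to a horizontal one were disjoint from its image, then the region between them, together with the connecting trajectories, would form a cycle on which $\eta$ has nonzero integral. This is impossible, since $\eta$ is exact.

Finally, the analytic functions $1,\Omega_1,\dots,\Omega_{n-2}$ are linearly independent. So the Wronskian in Proposition~\ref{propKAM}, taken with respect to $\zeta$, is nonzero on a subinterval. Fix $L$ so large that the proposition applies, and put $M_1=M_L$. By continuous dependence of the field, it also applies to every input $\varphi'$ close to $\varphi$.

The trajectories through the invariant graph form a smooth closed hypersurface $\Sigma\subset M_1^\circ$ on which $\eta_{\varphi'}$ pulls back to zero. The projection $\Sigma\to\T^{n-1}$ is a homotopy equivalence. In particular, $\Sigma$ does not separate $M_1$.

\step{Step 4. Cutting along the torus.}
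Let $M_2$ be $M_1$ cut open along $\Sigma$, with the induced metric. It is connected, belongs to class (A), and has three boundary components. So it is not homeomorphic to $M_1$.

Let $\omega'$ solve \eqref{bvp} on $M_1$ with trace $\varphi'$. Its pullback to $\Sigma$ is closed, and is therefore cohomologous to that of a constant-coefficient $p$-form in the $dx^i$. Since $p\geq1$, the latter form is exact near $\overline B$. Hence we can subtract from $\omega'$ a closed form vanishing near $\overline B$, and obtain a form $\omega''$ whose pullback to $\Sigma$ is zero.

On $M_2$, the form $\omega''$ has tangential trace $\varphi'$ on $\partial B$ and zero on the other two components, and $\delta d\omega''=0$. By Green's formula, $d\omega''=\eta_{\varphi'}$ is also the field of $\varphi'$ on $M_2$. Thus $\Lambda_{g_1}\varphi'=\Lambda_{g_2}\varphi'$ on $\partial B$.
\end{proof}

\end{document}
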